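# The volume conjecture for Whitehead chains and chain links at all cone angles below π

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the colored Jones polynomials of every Whitehead chain and every chain link at $e^{4\pi i/r}$, with independently colored components, grow at the rate given by the cone-manifold volume, for every hyperbolic cone structure with angles less than $\pi$. For angles in $(0,\pi)$ at which no such structure exists, the growth is subexponential. We also find the leading asymptotic term, and prove the Chen–Yang conjecture for all hyperbolic chain link complements.

## 1. Introduction

Throughout, $r\to\infty$ through odd integers, $N=(r-1)/2$, $h=4\pi/r$ and $q^x=e^{ihx/2}$. Let $J_M(L)$ be the unnormalized colored Jones polynomial at $t=q^2$, where the colors $M_j\in\{1,\dots,N\}$ are dimensions. We assume that
$$\theta_j^{(r)}:=2\pi-hM_j\longrightarrow\theta_j .$$
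If $(S^3,L)$ has a hyperbolic cone structure with angles $\theta$, angle $0$ meaning a cusp, the volume conjecture predicts
$$\lim h\log|J_M(L)|=\operatorname{Vol}(S^3,L;\theta).\tag{1}$$
This was stated by Wong for small angles [Wo, Conjecture 6], by J. Murakami for angles in $[0,\pi]$ (see [Ka, Conjecture 1.1]), and more generally by Wong and Yang [WY].

**The links.** Let $\sigma$ be the positive half twist on two strands. Let $\tau$ be the clasp obtained by turning the diagram of $\sigma^2$ through a right angle. For $p\ge1$ and $k\in\frac p2+\mathbb Z$, the *chain link* $C(p,k)=K_1\cup\dots\cup K_p$ is the closure of $\sigma^{k+p/2}\tau^p$. Adding a belt $K_0$ around the two strands gives $L(p,k)$.

Half twists can be flyped past clasps, and $\sigma\tau$ is the mirror image of $\tau$. So the links $L(p,k)$ are exactly the Whitehead chains $W_{a,1,c,d}$, with $p=c+d$ and $k=2a+(d-c)/2$. For example:

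- $L(1,\frac12)$ is the Whitehead link and $L(2,0)$ is the Borromean rings.
- The $C(1,k)$ are the twist knots, and $C(1,\frac52)$ is the figure-eight knot.
- The complement of $C(3,\frac32)$ is the magic manifold.

By Neumann and Reid [NR], $C(p,k)$ is hyperbolic if and only if $p/2+|k|>2$.

**Previous results.** Wong [Wo] computed the limit in (1) for the Whitehead link, and for $W_{0,1,c,0}$ with equally colored chain components, at sufficiently small angles. He describes it through a longitudinal holonomy, and obtains (1) when one of his two limiting angles vanishes. He also treats $\theta=0$ for all Whitehead chains. The best later results I know are these.

- Wong–Yang and Pandey–Wong proved the conjecture for pairs whose complement is a fundamental shadow link complement, at small angles or for long fillings (see [WY] and the survey in [MWYY]).
- Meng, Wu, Yang and Yang [MWYY] extended this to all such pairs whose volume is sufficiently close to that of the complement. See also Shen [Sh].
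- Kakuta [Ka] proved (1) for the figure-eight knot when $\theta<1.7647\ldots$, whereas the hyperbolic range is $\theta<2\pi/3$. He also proved it for the Borromean rings on part of $[0,\pi)^3$.
- Chen and Zhu [CZ1, CZ2] treat the complete structures of twist knots and of fillings of the Whitehead link. The case $p=1$ of Theorem C overlaps with their work and with [DKY].

**New results.** The theorems below require no small angles, long fillings or large volume.

**Theorem A.** *Let $L$ be any $L(p,k)$ or $C(p,k)$.*

1. *Formula (1) holds for every hyperbolic cone structure with angles in $[0,\pi)$. For all $L(p,k)$, and for $C(p,k)$ with $p\le2$, it holds for every one with angles in $[0,\pi]$.*
2. *If all $\theta_j\in(0,\pi)$ and no hyperbolic cone structure has these angles, then $|J_M(L)|\le e^{o(r)}$.*
3. *For $L(p,k)$, formula (1) holds for every cone structure joined to the complete one through cone structures with angles in $\Pi=[0,2\pi]\times[0,\pi)^p$. When $\theta_1=\dots=\theta_p=0$, such a structure exists for every $\theta_0\le2\pi$ with $\theta_0<\pi(p/2+|k|)$.*

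In particular, Murakami's conjecture holds in full for all Whitehead chains, including the Borromean rings, and for all hyperbolic twist knots.

To state the asymptotics, write $z=x+iy$ and let $\Omega=\{|x|<\pi/2,\ y>0\}$. For $A,B\in[0,\pi]$ define on $\Omega$, with principal square roots,
$$D_A=\cos^2z-\sin^2A,\qquad \Delta=(\cos^2z-\sin^2A\sin^2B)^{1/2},$$
$$\cosh\ell=\frac{|\cos A\cos B|\cos z}{D_A^{1/2}D_B^{1/2}}\quad(0<\operatorname{Im}\ell<\pi),\qquad V(z)=-i\pi z+2\int_z^{i\infty}\Big(\ell-\frac{i\pi}2\Big).$$
Let $\ell_j,V_j,\Delta_j$ correspond to $(A,B)=(\theta_j/2,\theta_{j+1}/2)$, where $1\le j\le p$ and $\theta_{p+1}=\theta_1$. With $\beta=\theta_0$, put
$$F(z)=\sum_{j=1}^pV_j(z)+2ikz^2+2i\beta z,\qquad v(\theta)=\inf_\Gamma\max_\Gamma\operatorname{Re}F,$$
where $\Gamma$ runs over paths in $\overline\Omega$ from $-\pi/2$ to $\pi/2$.

**Theorem B.** *Let $L=L(p,k)$ and $\theta\in\Pi$. If $v(\theta)=0$, then $|J_M(L)|\le e^{o(r)}$. Otherwise, for large $r$, the function $F$ with parameters $\theta^{(r)}$ has a unique critical point $z\in\Omega$, and*
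$$|J_M(L)|\sim\frac{r^{3/2}}{2^p\sqrt2\,\pi}\cdot\frac{|1-e^{4iM_0z}|}{|F''(z)\prod_j\Delta_j(z)|^{1/2}}\;e^{v(\theta^{(r)})/h}.$$
*If $\theta_0=0$, the factor $|1-e^{4iM_0z}|$ is to be omitted.*

Taking $M_0=1$ deletes the belt, so Theorem B includes the chain links.

**Theorem C.** *For every hyperbolic chain link $C=C(p,k)$,*
$$\lim\frac{2\pi}r\log TV_r(S^3\setminus C,e^{2\pi i/r})=\operatorname{Vol}(S^3\setminus C).$$

We treat absolute values only, and do not identify a Chern–Simons or torsion term.

**Method.** Following Zheng [Zh] and van der Veen [vdV], we write $J_M$ as a single sum of products of clasp eigenvalues. We interpolate these by a finite analogue of Ruijsenaars's relativistic conical function, which has an exact reflection symmetry and an exact difference equation. The sum then becomes one contour integral. Cancelling Fourier modes by a reflection appears in [CZ1] and, in approximate form, in [MWYY]. Because our symmetry is exact, the argument works down to volume zero.

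## 2. The potential

Let $v_8=3.66\ldots$ be the volume of the regular ideal octahedron.

**Lemma 1.**

(a) *The function $\ell$ is holomorphic on $\Omega$, with $\sinh\ell=\Delta\sin z/(D_A^{1/2}D_B^{1/2})$ and $\ell=i\pi/2+O(e^{-y})$ as $y\to\infty$. Moreover $V'=-2\ell$, $V(-\bar z)=\overline{V(z)}$, and $V$ extends continuously to $(z,A,B)\in\overline\Omega\times[0,\pi]^2$.*

(b) *We have $x\operatorname{Re}\ell\ge0$. On the vertical sides, $\operatorname{Im}\ell=\pi/2$ and $\operatorname{Re}V=\pi y$. Hence*
$$\operatorname{Re}V(z)=\pi y+2\int_{|x|}^{\pi/2}\operatorname{Re}\ell(s+iy)\,ds .$$

(c) *For real $x$, $\operatorname{Re}V(x)=0$ if $\cos A\cos B\cos x=0$. The same holds if $x\ne0$ and $\operatorname{Re}\ell\to0$ along a sequence tending to $x$.*

(d) *For $A,B<\pi/2$, $\ell$ extends to an odd holomorphic function near $0$ with $\ell'(0)>0$, and*
$$\partial_AV=-2\operatorname{artanh}(\sin A\cos B/\Delta).\tag{2}$$
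*Thus $\operatorname{Re}V$ is nonincreasing in $A,B\in[0,\pi/2]$. For all $A,B$ it is at most its value at $A=B=0$, and $0\le\operatorname{Re}V\le v_8$ on the real segment.*

*Proof.* Put $\zeta=\cos^2z\in\mathbb C\setminus(-\infty,1]$, $a=\sin^2A$ and $b=\sin^2B$. Let $\omega$ be the expression defining $\cosh\ell$.

If $\omega^{-2}=s\in(0,1]$, then $(\zeta-a)(\zeta-b)=s(1-a)(1-b)\zeta$. The signs of this quadratic at $0,a,1$ show that its roots lie in $[0,1]$. So $\omega$ omits $\pm[1,\infty)$, and $\ell=i\arccos\omega$ is holomorphic. The formula for $\sinh\ell$ follows from
$$(\zeta-a)(\zeta-b)-(1-a)(1-b)\zeta=(\zeta-1)(\zeta-ab).\tag{3}$$
Since $|D_A|\ge\sinh^2y$, we have $\ell=O(1+|\log y|)$ uniformly as $y\to0$. This gives (a).

For $x>0$ we have $-\pi<\arg D_A,\arg D_B\le\arg\zeta<0$. So $\operatorname{Im}\omega\ge0$, and hence $\operatorname{Re}\ell\ge0$. On the vertical sides $\omega$ is imaginary. This gives (b).

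The first claim in (c) follows from (b). For the second we may assume $\cos A\cos B\cos x\ne0$. Then $\omega(x)^{-2}\ge1$, so $\cos^2x\le ab$ by (3). By (3) again, $\operatorname{Re}\ell=0$ on $[|x|,\pi/2]$.

For (d), the extension comes from the formula for $\sinh\ell$. Differentiation gives
$$\partial_A\ell=\frac{\sin A\cos B\sin z\cos z}{\Delta D_A}=\partial_z\operatorname{artanh}\frac{\sin A\cos B}{\Delta},$$
which proves (2). The real part of (2) is nonpositive because $\operatorname{Re}\Delta>0$. Finally, $V$ is invariant under $A\mapsto\pi-A$, and for $A=B=0$ we have $V(0)=4\int_0^\infty\arctan(e^{-y})\,dy=v_8$. ∎

Put $\Phi(z)=\sum_j\ell_j(z)-2ikz$, so that $F'=-2(\Phi-i\beta)$. The substitution $(k,z)\mapsto(-k,-\bar z)$ conjugates $F$, so $v$ is even in $k$. In the next two proofs we take $k=-\kappa\le0$.

**Lemma 2.** *$F$ has at most one critical point $z_0\in\Omega$. If it exists, it is nondegenerate and $\operatorname{Re}F(z_0)=v(\theta)>0$. Moreover, some path from $-\pi/2$ to $\pi/2$ crosses $z_0$ from one valley to the other and has $\operatorname{Re}F<v(\theta)$ elsewhere.*

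*Proof.* Let $U=\operatorname{Re}F$, $c=U(z_0)$ and $Q=\overline\Omega\cap\{y\le Y\}$ with $Y$ large. Lemma 1 describes $U$ on $\partial Q$.

- On the bottom, $U$ rises from $0$ and falls back to $0$.
- On the sides, $U(\pm\pi/2+iy)=s_\pm y$ with $s_\pm=p\pi\pm2\kappa\pi-2\beta$.
- On the top, $\partial_xU=4\kappa Y-2\sum\operatorname{Re}\ell_j$. So $U$ increases if $\kappa>0$, and rises and then falls if $\kappa=0$.

If $s_+<0$, then $U<c$ on the top, and $\{U<c\}\cap\partial Q$ is connected. If $s_+\ge0$, follow the upper three sides from $\pi/2$ to $-\pi/2$: the function $U$ rises from $0$, falls to a value $\le0$, and possibly rises back to $0$. In all cases $\{U<c\}\cap\partial Q$ has at most two components. If it has two, then $c>0$ and they contain $-\pi/2$ and $\pi/2$ respectively.

Near $z_0$ the set $\{U<c\}$ has $m\ge2$ sectors, where $m-1$ is the order of vanishing of $F'$. Two of them cannot be joined in $\{U\le c\}\setminus\{z_0\}$. Otherwise a Jordan curve on which $U\le c$ would enclose a sector where $U>c$, contradicting the maximum principle.

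By the minimum principle, the component of each sector in $\{U<c\}\cap Q$ meets $\partial Q$. Hence $m=2$, $c>0$, and the two components contain $-\pi/2$ and $\pi/2$. This gives the path. Since $Y$ is arbitrary, it also gives $v=c$.

A second critical point would have the same value $v$. The path just constructed would join its two sectors while avoiding it, which is impossible. ∎

**Lemma 3.** *Fix $\theta_1,\dots,\theta_p\in[0,\pi)$. There is $\beta_*>0$ such that $F$ has a critical point in $\Omega$ for $0<\beta<\beta_*$, and $v=0$ for $\beta\ge\beta_*$. For $\beta=0$, $v=F(0)>0$. If $\theta_1=\dots=\theta_p=0$, then $\beta_*=\pi(p/2+|k|)$.*

*On $\Pi$, the function $v$ is continuous and nonincreasing in each angle. It is real analytic at interior points where it is positive.*

*Proof.* Clearly $v\ge0$, and monotonicity follows from Lemma 1(d). For $\beta=0$, the real segment gives $v\le F(0)$. Every path meets the imaginary axis, where $\operatorname{Re}F\ge F(0)$, so equality holds.

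Since $\operatorname{Re}\Phi'(0)>0$, the solution of $\Phi(z)=i\beta$ near $0$ lies in $\Omega$ for small $\beta>0$. A critical point satisfies
$$\sum\operatorname{Re}\ell_j=2\kappa y,\qquad\sum\operatorname{Im}\ell_j+2\kappa x=\beta,\qquad v=\sum_j(\operatorname{Re}V_j-2y\operatorname{Im}\ell_j).\tag{4}$$
In particular $x\ge0$, and $\beta$ is bounded.

Let $(0,\beta_*)$ be the maximal interval on which a critical point exists. By nondegeneracy, this point leaves every compact subset of $\Omega$ as $\beta\uparrow\beta_*$. Along a subsequence, one of the following occurs.

- $y\to\infty$, or $z$ tends to a point of the right side with $y>0$. Then (4) and Lemma 1 give $v\to0$ and $\beta_*=\pi(p/2+\kappa)$. (If $y\to\infty$, then (4) forces $\kappa=0$.)
- $z$ tends to a real point $x_0$. Then every $\operatorname{Re}\ell_j\to0$, and $x_0\ne0$ because $\beta_*>0$. So $v\to0$ by Lemma 1(c). This case cannot occur when all chain angles vanish, since then $\cosh\ell_j=1/\cos z$.

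Monotonicity now gives $v=0$ for $\beta\ge\beta_*$. Where $v>0$, its regularity follows from the implicit function theorem. At its zeros $v$ is continuous because it is nonnegative and upper semicontinuous. ∎

## 3. The colored Jones sum

Write $\{x\}=2\sin(hx/2)$, $\langle x\rangle=2\cos(hx/2)$, $[x]=\{x\}/\{1\}$ and $\{n\}!=\{1\}\cdots\{n\}$. Put $\epsilon_n=i^nq^{n(n+1)/2}$ and
$$R_n(M,M')=\frac1{\{n\}!}\sum_{\substack{l,l'\ge0\\ l+l'=M-1-n}}q^{M'(l-l')}\prod_{j=1}^n\{l+j\}\{l'+j\}.$$
Minima and maxima of colors are taken over $1\le j\le p$, and $M_{p+1}=M_1$.

**Lemma 4.** *Up to a sign and a power of $q$,*
$$J_M(L(p,k))=\sum_{0\le n<\min M_j}[M_0(2n+1)]\;\epsilon_n^{2k}\prod_{j=1}^pR_n(M_j,M_{j+1}).\tag{5}$$
*Each product in (5) equals $\prod_jR_n(M_{j+1},M_j)$.*

*Proof.* We work at generic $q$ and then specialize. Use the coproduct $\mathsf E\mapsto\mathsf E\otimes\mathsf K+1\otimes\mathsf E$, where $\mathsf K=q^{\mathsf H}$, and
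$$\mathsf R=q^{\mathsf H\otimes\mathsf H/2}\sum_mc_m\mathsf E^m\otimes\mathsf F^m,\qquad c_m=q^{m(m-1)/2}(q-q^{-1})^m/[m]!.$$
The module $\mathsf V_M$ has a basis $e_0,\dots,e_{M-1}$ with $\mathsf He_l=(2l-M+1)e_l$, $\mathsf Ee_l=e_{l+1}$ and $\mathsf Fe_l=[l][M-l]e_{l-1}$.

Let $\iota\in\mathsf V_M^{\otimes2}$ be an invariant vector. For $0\le n<M$, the summand $\mathsf V_{2n+1}$ has highest weight vector
$$\iota_n=(\mathsf E^n\otimes1)\iota=(-1)^n\big(1\otimes(\mathsf K^{-1}\mathsf E)^n\big)\iota .$$
The clasp maps $\mathsf V_M^{\otimes 2}$ to $\mathsf V_{M'}^{\otimes2}$. Up to a sign independent of $n$, it sends $\iota_n$ to $(1\otimes Z)\iota'$, where
$$Z=(\mathrm{id}\otimes\operatorname{tr})\big((1\otimes\mathsf K)\mathsf R_{21}\mathsf R(1\otimes\mathsf E^n)\big).$$
By equivariance this image is $\lambda_n\iota_n'$ for a scalar $\lambda_n$, so $Z=(-1)^n\lambda_n(\mathsf K^{-1}\mathsf E)^n$.

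Compare the matrix entries from $e'_{M'-1-n}$ to $e'_{M'-1}$. Only the term $m=n$ of $\mathsf R$ and the term $m=0$ of $\mathsf R_{21}$ contribute, so
$$c_n\sum_{l=0}^{M-1-n}q^{M'(2l-M+1)}\prod_{j=1}^n[l+j][M-l-j]=(-1)^n\lambda_nq^{n^2-nM'}.$$
Thus $\lambda_n=\epsilon_n^{-1}R_n(M,M')$. For $M=M'$ this is Zheng's formula.

The half twist acts on $\mathsf V_{2n+1}$ by $\epsilon_n^2$, up to a factor independent of $n$. Closing up with the belt contributes the Hopf link value $[M_0(2n+1)]$. This proves (5).

A rotation of the link reverses the order of the $K_j$, and the functions $M_0\mapsto[M_0(2n+1)]$ are linearly independent. So the two products agree up to a factor independent of $n$. This factor is $1$, since $R_0(M,M')=\{MM'\}/\{M'\}$. ∎

## 4. An exact interpolation

Let $\rho=r/2$. We use the double sine function $S(x)=S_b(bx)$ with $b^2=1/\rho$ (see [Ru]). It is meromorphic and real on the real axis. Its poles lie in $(-\infty,0]$ and its zeros in $[1+\rho,\infty)$. It satisfies
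$$S(x+1)=\{x\}S(x),\qquad S(x+\rho)=2\sin(\pi x)S(x),\qquad S(x)S(1+\rho-x)=1 .$$
For fixed $r$ and bounded $\operatorname{Re}x$, as $|\operatorname{Im}x|\to\infty$,
$$|S(x)|\asymp\exp\Big(\tfrac h2\big(\operatorname{Re}x-\tfrac{1+\rho}2\big)|\operatorname{Im}x|\Big).\tag{6}$$

For $w\in\frac12+\mathbb Z$, define a meromorphic function of $n$ by
$$\psi_n(w)=S\Big(\frac{1+\rho+n+w}2\Big)S\Big(\frac{1+\rho+n-w}2\Big).$$
It is even in $w$, and
$$\psi_{n+1}(w\pm1)=\Big\langle\frac{n+1\pm w}2\Big\rangle\psi_n(w),\qquad\psi_n(w+r)=(-1)^{w+\rho}\psi_n(w).\tag{7}$$
In particular $\psi_n(w+2r)=-\psi_n(w)$. Reducing to $|w|\le\rho$ shows that $\psi_n(w)$ is holomorphic for $\operatorname{Re}n>-1$.

Put $n^*=\rho-1-n$ and $\hat\psi(w')=(2r)^{-1/2}\sum_{w\bmod2r}q^{ww'/2}\psi(w)$. The next lemma is a finite version of the Fourier identity of Faddeev, Kashaev and Volkov.

**Lemma 5.** $\hat\psi_n=\pm S(n+1)\,\psi_{n^*}$.

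*Proof.* By (7),
$$\Big\langle\frac{n-w}2\Big\rangle\psi_n(w+1)=\Big\langle\frac{n+w}2\Big\rangle\psi_n(w-1).$$
For generic $n$, the even solutions of this equation on $\frac12+\mathbb Z$ form a line.

The transform of $q^{aw/2}\psi(w+b)$ is $q^{-b(w+a)/2}\hat\psi(w+a)$. Hence
$$\Big\{\frac{n+1+w}2\Big\}\hat\psi_n(w+1)=\Big\{\frac{n+1-w}2\Big\}\hat\psi_n(w-1).$$
This is the equation for $\psi_{n^*}$, so $\hat\psi_n=c(n)\psi_{n^*}$ for a meromorphic function $c$.

Transforming the first relation in (7) gives
$$q^{-w/2}\hat\psi_{n+1}(w)=q^{(n+1)/2}\hat\psi_n(w+1)+q^{-(n+1)/2}\hat\psi_n(w-1).$$
Substituting $\psi_{n^*}(w\pm1)=\{\frac{n+1\mp w}2\}\psi_{n^*-1}(w)$ yields $c(n+1)=\{n+1\}c(n)$.

So $c(n)/S(n+1)$ is $1$-periodic. From $c(n)=\hat\psi_n(\frac12)/\psi_{n^*}(\frac12)$ and (6), it is holomorphic and bounded on $0\le\operatorname{Re}n\le1$. It is therefore constant. Fourier inversion gives $c(n)c(n^*)=1=S(n+1)S(n^*+1)$, so the constant is $\pm1$. ∎

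For colors $M,M'$, put $\mu=\rho-M$, $\mu'=\rho-M'$, $A=h\mu/2$ and $B=h\mu'/2$. Define
$$f_{M,M'}(n)=\frac1{\sqrt r\,S(n+1)}\sum_{u\in\mathbb Z/r}q^{\mu'u}g_n(u),\qquad g_n(u)=\psi_n(u-\mu)\psi_n(u+\mu).$$
The summand is $r$-periodic by (7). The function $f=f_{M,M'}$ is holomorphic for $-1<\operatorname{Re}n<\rho$ and real for real $n$.

We also regard $f$ as a function of
$$z=z_n=\eta(2n+1)-\pi/2,\qquad\eta=h/4 .$$
In this variable, $n\mapsto n^*$ is $z\mapsto-z$.

**Proposition 6.**

(a) *For integers $0\le n<M'$, we have $f_{M,M'}(n)=\sqrt2\,(-1)^{M-1-n}R_n(M,M')$. This vanishes for $M\le n<M'$.*

(b) $f_{M,M'}(-z)=f_{M',M}(z)$.

(c) *The function $f$ satisfies*
$$\frac{D_B(z+\eta)}{\sin(z+\eta)}f(z+2\eta)+\frac{D_A(z-\eta)}{\sin(z-\eta)}f(z-2\eta)=\cos A\cos B\,\big(\cot(z+\eta)+\cot(z-\eta)\big)f(z).\tag{8}$$

*Proof.* (a) Let $0\le l<r$, $l'=M-1-n-l$ and $u=l-l'$. Then $u$ runs over $\mathbb Z/r$. We have $\psi_0(w)=1$ for $|w|\le\rho$, so (7) gives $\psi_0(2m+1-\rho)=(-1)^{\lfloor m/r\rfloor}$ for all integers $m$. Hence
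$$g_n(u)=(-1)^{\lfloor l'/r\rfloor}\pi_n(u),\qquad\pi_n(u)=\prod_{j=1}^n\{l+j\}\{l'+j\}.$$
If $l'<-r$, then $\pi_n(u)=0$. So $g_n=\pi_n$ when $l'\ge0$, and $g_n=-\pi_n$ otherwise.

Now $q^{\mu'u}=(-1)^{M-1-n}q^{-M'u}$, and $\pi_n$ is a Laurent polynomial in $q^u$ of degree $n<M'<r/2$. Therefore $\sum_{l=0}^{r-1}q^{-M'u}\pi_n(u)=0$. It follows that the sum defining $f$ is twice its part with $l'\ge0$. Since $S(n+1)=\rho^{-1/2}\{n\}!$, this proves (a).

(b) For even $\psi$, orthogonality of characters gives
$$\sum_{u\bmod2r}q^{\mu u}\hat\psi(u-\mu')\hat\psi(u+\mu')=\sum_{u\bmod 2r}q^{\mu'u}\psi(u-\mu)\psi(u+\mu).$$
Apply Lemma 5 and $S(n+1)S(n^*+1)=1$.

(c) By (7), $g_{n+1}(u\pm1)=(\langle n+1\pm u\rangle+\langle\mu\rangle)g_n(u)$. Write $f_\nu$ for $f$ with $\mu'$ replaced by $\nu\in\frac12+\mathbb Z$. Summing the two relations against $q^{\nu u}$ and taking linear combinations gives
$$\{n+1\mp\nu\}f_\nu(n+1)=\langle n+1\rangle f_{\nu\pm1}(n)+\langle\mu\rangle f_\nu(n).$$
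Take the lower sign at $(n-1,\nu+1)$, and eliminate $f_{\nu+1}$ using the upper sign. The result is
$$\frac{\{n+1\}^2-\{\nu\}^2}{\langle n+1\rangle}f_\nu(n+1)+\frac{\{n\}^2-\{\mu\}^2}{\langle n\rangle}f_\nu(n-1)=\frac{\langle\mu\rangle\langle\nu\rangle\{2n+1\}}{\langle n\rangle\langle n+1\rangle}f_\nu(n).$$
For $\nu=\mu'$ this is (8). ∎

## 5. Estimates

Put
$$\Psi(z)=V(z)-\int_z^{i\infty}(\log D_A-\log D_B).$$
As in Lemma 1, $\Psi$ is continuous on $\overline\Omega\times[0,\pi]^2$, and $\operatorname{Re}\Psi=\pi y$ on the vertical sides. Also $\operatorname{Re}\Psi$ is invariant under $(z,A,B)\mapsto(-\bar z,B,A)$. Around a chain the added integrals cancel, so $\sum\Psi_j=\sum V_j$.

**Lemma 7.** *Uniformly in $M,M'$, $|x|\le\pi/2-\eta$ and $y\ge0$,*
$$h\log|f(z)|\le\operatorname{Re}\Psi(z)+o(1).$$

*Proof.* **The left edge.** For $\operatorname{Re}n=0$, the functional equations of $S$ give
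$$|\psi_n(w)|=1,\qquad|S(n+1)|^2=\sinh y/\sinh\rho y.\tag{9}$$
Raising $n$ by $1$ multiplies $\max_w|\psi_n(w)|^2$ by at most $4\cosh y$. It multiplies $|S(n+1)|$ by at least $|\{\operatorname{Re}n+1\}|\cosh y$. So
$$|f|\le r^{O(1)}e^{\pi|y|/h}\tag{10}$$
on the lines $\operatorname{Re}n=0,1,2$. Apply Phragmén–Lindelöf to $f/\cos\frac\pi2(n-j-\frac12)$ on $j\le\operatorname{Re}n\le j+1$, for $j=0,1$. This gives (10) on $0\le\operatorname{Re}n\le2$.

**The region $y\ge\delta$.** Fix $\delta>0$. Up to $O(h)$, the transfer matrix of (8) is the companion matrix with eigenvalues
$$\lambda_\pm=\varsigma\, D_A^{1/2}D_B^{-1/2}e^{\pm\ell},$$
where $\varsigma=\pm1$ is the sign of $\cos A\cos B$. These eigenvalues, their inverses and their derivatives are bounded. Their difference has modulus $|2\Delta\sin z/D_B|$, which is bounded below.

So consecutive diagonalizing matrices differ by a factor $1+O(h)$. A product of $O(1/h)$ transfer matrices therefore has norm at most $C_\delta\prod\max|\lambda_\pm|$.

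For $x\le0$, Lemma 1(b) gives $2\log\max|\lambda_\pm|=\partial_x\operatorname{Re}\Psi$. The steps have length $h/2$, so (10) yields $|f|\le C_\delta r^{O(1)}e^{\operatorname{Re}\Psi/h}$ there. Proposition 6(b) gives the same bound for $x\ge0$.

**The region $y\le\delta$.** By compactness we may assume that $(A,B)$ converges. Given $\varepsilon>0$, choose a real polynomial $G$ within $\varepsilon$ of the limiting $\operatorname{Re}\Psi$ on $[-\pi/2,\pi/2]$.

For small $\delta$ and large $r$, the bounds above and the symmetries of $f$ give $|fe^{-G/h}|\le e^{3\varepsilon/h}$ on the boundary of the rectangle $|x|\le\pi/2-\eta$, $|y|\le\delta$. The maximum principle gives this bound inside. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

For integers $0\le n<N$, put
$$\chi_M(n)=\prod_{1\le j\le n,\ j\ne M}|\{j+M\}\{j-M\}|^{1/2},\qquad\tilde f(n)=f(n)\frac{\chi_{M'}(n)}{\chi_M(n)}.$$
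The factors $\chi$ cancel around a chain. Since $\{j+M\}\{j-M\}=4D_A(z_j-\eta)$, the usual Riemann sum estimate for products of sines gives, uniformly,
$$h\log\frac{\chi_M(n)}{\chi_{M'}(n)}=\int_{-\pi/2}^{z_n}\log\Big|\frac{D_A}{D_B}\Big|+o(1).$$
Lemma 7 thus becomes
$$h\log|\tilde f(n)|\le\operatorname{Re}V(z_n)+o(1)\le v_8+o(1).\tag{11}$$

Call a color *large* if it exceeds $r/4$, and *small* otherwise.

**Lemma 8.** *Uniformly, $|\tilde f(n)|\le e^{o(r)}$ on each of the following ranges:*

- *$\max(M,M')\le n<N$, if $M$ or $M'$ is large;*
- *$0\le n<\min(M,M')$, if $M$ or $M'$ is small.*

*Proof.* Let $n$ maximize $|\tilde f|$ on the range, with $\tilde f(n)\ne0$. Pass to a subsequence along which $A$ and $B$ converge and $z_n\to x$. By (11), it suffices to show that $\operatorname{Re}V(x)=0$ in the limit. By Lemma 1(c) we may assume $\cos A\cos B\cos x\ne0$. Then $x\ne0$, because $|z_n|\ge\min(|\frac\pi2-A|,|\frac\pi2-B|)$ on both ranges.

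At the endpoint $\max(M,M')$ or $\min(M,M')-1$, the term of (8) lying outside the range vanishes. Indeed, either its coefficient is zero or Proposition 6(a) applies. So (8) at $z_n$, together with maximality, gives in the limit
$$|\cos A\cos B\cos x|\le|D_A(x)D_B(x)|^{1/2}.$$
Hence $D_A(x)D_B(x)\ne0$, and the distance from $n$ to both ends of the range tends to infinity.

A subsequence of $j\mapsto\tilde f(n+j)/\tilde f(n)$ then converges to a bounded nonzero sequence on $\mathbb Z$. The limit solves a recurrence with constant coefficients, whose characteristic roots have moduli $e^{\pm\operatorname{Re}\ell(x)}$. So $\operatorname{Re}\ell(x)=0$, and Lemma 1(c) finishes the proof. ∎

**Lemma 9.** *Suppose $A,B\le\pi/2-\varepsilon$ for a fixed $\varepsilon>0$. There is $\gamma_r$ of modulus $1$, depending only on $r$, such that*
$$f(z)=(\gamma_r+o(1))\,q^{(\mu'^2-\mu^2)/2}\,(2\Delta)^{-1/2}e^{\Psi(z)/h}$$
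*uniformly on compact subsets of $\Omega$ and on a fixed disc about $0$.*

*Proof.* Put $\gamma(z)=f(z)(2\Delta)^{1/2}e^{-\Psi/h}$. The function $\Psi$ extends holomorphically to a disc about $0$, with $\operatorname{Re}\Psi(\bar z)=\operatorname{Re}\Psi(z)$. So Lemma 7 gives $|\gamma|\le e^{o(r)}$ on that disc, as well as for $0\le y\le4\log r$.

**One value.** Choose $z_*$ with $|x|\le h$, $y=3\log r$ and $\operatorname{Re}n\in\mathbb Z$. There, by (7),
$$\psi_n(w+1)/\psi_n(w-1)=q^{-w}(1+O(r^{-3})).$$
By evenness, $\psi_n(w)=\psi_n(\frac12)q^{-(w^2-1/4)/4}(1+O(r^{-2}))$ for $|w|\le r$. Thus
$$f(z_*)=\frac{q^{1/8}\psi_n(\frac12)^2}{\sqrt r\,S(n+1)}\,q^{(\mu'^2-\mu^2)/2}\Big(\sum_{u\bmod r}q^{-(u+1/2)^2/2}+O(r^{-1})\Big).$$
The Gauss sum has modulus $\sqrt r$. By (7) and (9), $|\psi_n(\frac12)^2/S(n+1)|\sim e^{\pi y/h-y/2}$. Also $\Psi(z_*)=-i\pi z_*+O(r^{-3})$ and $2\Delta(z_*)\sim e^{-iz_*}$. This proves the formula at $z_*$.

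**Propagation.** Join $z_*$ to any point of the given compact set, or of a small fixed circle about $0$, by a path of length $O(\log r)$. Choose the paths and a fixed $\delta>0$ so that their $3\delta$-neighborhoods lie where $|\gamma|\le e^{o(r)}$ and stay away from the zeros of $D_AD_B\Delta\sin z$. All estimates below are uniform on these neighborhoods.

By the midpoint rule, the coefficient of $f(z\pm2\eta)$ in (8), multiplied by $e^{(\Psi(z\pm2\eta)-\Psi(z))/h}$, equals $X_\pm(z\pm\eta)(1+O(h^2))$, where
$$X_\pm=\cos A\cos B\cot z\mp\Delta .$$
The function $a=(2\Delta)^{-1/2}$ satisfies $(X_+-X_-)'a+2(X_+-X_-)a'=0$. Dividing (8) by $2\Delta ae^{\Psi/h}$ therefore gives
$$c_+\gamma(z+2\eta)+c_-\gamma(z-2\eta)=(c_++c_-+O(h^2))\gamma(z),$$
with $c_\pm=O(1)$ and $c_--c_+=1+O(h)$. Taylor's formula yields
$$|\gamma'(z)|\le Ch\Big(|\gamma(z)|+\sup_{|s-z|\le h}|\gamma''(s)|\Big).$$

Fix a point $z'$ of the path and let $m(t)=\sup_{|z-z'|\le t}|\gamma'|$. Bound $\gamma''$ by Cauchy's estimate, and $\gamma$ by integrating $\gamma'$. For a large constant $K$ and small $h$ we obtain
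$$m(t)\le2Ch|\gamma(z')|+\tfrac12m(t+Kh)\qquad(t+Kh\le2\delta).$$
Iterate this $\lfloor\delta/Kh\rfloor$ times and use $m(2\delta)\le e^{o(r)}$. The result is
$$|\gamma'(z')|\le4Ch|\gamma(z')|+e^{-cr}$$
for some $c>0$. Gronwall's inequality gives $\gamma=\gamma(z_*)+O(h\log r)$ along the path. The maximum principle extends this from the circle to the disc. ∎

## 6. Proof of Theorem B

At first the colors are arbitrary, and $\beta=\theta_0^{(r)}$. Put
$$P(z)=\tfrac12\Big(\prod_jf_{M_j,M_{j+1}}(z)+\prod_jf_{M_{j+1},M_j}(z)\Big),\qquad\Xi(z)=P(z)e^{2ikz^2/h}.$$
Both functions are even, by Proposition 6(b).

Since $2k\equiv p\pmod 2$, the factor $(-1)^{pn}\epsilon_n^{2k}$ is $e^{2ikz_n^2/h}$ times a constant of modulus $1$. Also $[M_0(2n+1)]=\pm\cos(2\beta z_n/h)/\sin(h/2)$, with a sign independent of $n$. So Lemma 4 and Proposition 6(a) give
$$2^{p/2}\sin(h/2)\,|J_M|=\Big|\sum_{0\le n<\min M_j}\Xi(z_n)\cos(2\beta z_n/h)\Big|.\tag{12}$$

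Let $I$ be the same sum taken over $1\le n<N$. Let $\nu_+$ and $\nu_-$ count the pairs $(M_j,M_{j+1})$ with both colors large and both colors small, respectively. The sums differ in the following terms.

- The term $n=0$ is at most $e^{o(r)}$, by (11).
- The terms with $\min M_j\le n<\max M_j$ vanish. In either cyclic order some consecutive pair satisfies $M\le n<M'$.
- The terms with $n\ge\max M_j$ are at most $e^{(\nu_-v_8+o(1))/h}$, by Lemma 8 and (11).

Therefore
$$2^{p/2}\sin(h/2)\,|J_M|=|I|+O\big(e^{(\nu_-v_8+o(1))/h}\big).\tag{13}$$

The points $\pm z_n$ with $1\le n<N$ are exactly the zeros of $\cos rz$ in $(-x_r,x_r)$, where $x_r=\pi/2-3\eta/2$, and each occurs once. Since $2\beta/h=r-2M_0$, the residue of $\sin(2M_0z)/\cos rz$ at such a zero is $-\cos(2\beta z/h)/r$.

Integrate $\Xi(z)\sin(2M_0z)/\cos rz$ around a loop invariant under $z\mapsto-z$. Since $\Xi$ is even, the two halves contribute equally, and we obtain
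$$I=\frac r{2\pi}\int_\Gamma P(z)\,e^{2i(kz^2+\beta z)/h}\,\frac{1-e^{4iM_0z}}{1+e^{2irz}}\,dz\tag{14}$$
for any path $\Gamma$ through $\Omega$ from $-x_r$ to $x_r$.

Any fixed path in $\overline\Omega$ from $-\pi/2$ to $\pi/2$ can be approximated by such paths that begin and end with short vertical segments. On these segments $e^{2irz}>0$, so the fraction in (14) is bounded along the whole path. Lemma 7 gives, for each fixed path and uniformly in the colors,
$$h\log|I|\le\max_\Gamma\operatorname{Re}F+o(1).\tag{15}$$

Now let $\theta\in\Pi$. Then $\nu_-=0$ for large $r$, so (13) and (15) settle the case $v(\theta)=0$.

Suppose $v(\theta)>0$. By Lemma 9,
$$P=(\gamma_r^p+o(1))\prod_j(2\Delta_j)^{-1/2}\,e^{\sum_jV_j/h}$$
on compact subsets of $\Omega$ and near $0$.

If $\theta_0>0$, Lemmas 2 and 3 provide a path through a nondegenerate saddle of the limiting $F$. Outside a small disc about the saddle, its contribution is exponentially smaller than $e^{v(\theta^{(r)})/h}$. Inside the disc, move the path through the nearby saddle $z$ for $\theta^{(r)}$. Laplace's method gives
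$$|I|\sim\frac r{2\pi}\Big(\frac{2\pi h}{|F''(z)|}\Big)^{1/2}\frac{|1-e^{4iM_0z}|}{\prod_j|2\Delta_j(z)|^{1/2}}\;e^{v(\theta^{(r)})/h}.\tag{16}$$
This is uniform in $M_0\ge1$, since the functions $1-e^{4iM_0z}$ are equicontinuous and bounded away from zero on the disc.

If $\theta_0=0$, write the fraction in (14) as
$$1-\frac{e^{4iM_0z}+e^{2irz}}{1+e^{2irz}}.$$
Integrate the first term along the real segment, where the limiting $\operatorname{Re}F$ has a unique, nondegenerate maximum at $0$. After the same local deformation, this gives (16) without the factor $|1-e^{4iM_0z}|$.

Integrate the second term along $y=\varepsilon$, joined vertically to $\pm x_r$. On the horizontal part, $\operatorname{Re}F\le v+O(\varepsilon^2)+o(1)$ and the extra factor is $O(e^{-r\varepsilon})$. On the vertical parts, $\operatorname{Re}F=O(\varepsilon)$. So this term is negligible for small fixed $\varepsilon$.

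Combining (13) and (16) proves Theorem B. ∎

## 7. Proof of Theorem A

We use the following results on cone structures singular along links.

**(G1)** [Th] Near the complete structure, the deformations are parametrized holomorphically, up to signs, by the complex lengths of one primitive peripheral curve per cusp.

**(G2)** ([HK]; [Ko, §2.1]) Cone structures with angles in $[0,2\pi]$ are locally parametrized by their angles. For positive angles, the complex lengths of the meridians are local holomorphic coordinates on the character variety. The volume is continuous and satisfies Schläfli's formula $d\operatorname{Vol}=-\frac12\sum\operatorname{length}(K_j)\,d\theta_j$, so it is real analytic at positive angles.

**(G3)** [Ko, Main Theorem] A compact hyperbolic cone structure with angles at most $\pi$ deforms, with decreasing angles, to a complete structure on the link complement.

**(G4)** [BP, Theorem A] Consider closed hyperbolic cone manifolds of fixed topological type, with increasing angles in a compact subinterval of $(0,\pi)$. Along a subsequence, either they converge to a hyperbolic cone structure of that type, or they contain spheres meeting the link in three points, or they shrink and converge after rescaling to a closed Euclidean cone manifold.

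Call the structures in Theorem A(3) *standard*. Let $m$ and $\lambda$ be the meridian and longitude of the belt, and put $A_j=\theta_j/2$.

**Step 1: $\operatorname{Vol}=v$ at small angles.** Place the two arcs of a clasp symmetrically in the perpendicular planes $[0,1]\times\mathbb R$ and $[0,1]\times i\mathbb R$ of $[0,1]\times\mathbb C$. The tangle $\tau$ is this straight clasp followed by a negative quarter turn. So the chain consists of $p$ straight clasps with total twisting $\pi k$.

The two planes cut a straight clasp into four quadrants. After adding an edge at infinity, each quadrant is combinatorially a tetrahedron truncated at both ends of that edge. Give it the dihedral angles $A$ and $B$ along the half arcs, $z$ along the edge at infinity, and $\pi/2$ elsewhere.

For small positive $A,z,B$ this is a doubly truncated hyperbolic orthoscheme. Its Gram matrix is tridiagonal, with off-diagonal entries $-\cos A,-\cos z,-\cos B$. Its cofactors include
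$$c_{44}=-D_A,\quad c_{11}=-D_B,\quad c_{14}=\cos A\cos z\cos B,\quad c_{33}=\sin^2A,\quad c_{34}=\sin^2A\cos B .$$
So the edge with angle $z$ has length $\ell(z)$. The edge with angle $A$ has length
$$\operatorname{arsinh}\frac{c_{34}}{\sqrt{-c_{33}c_{44}}}=\operatorname{artanh}\frac{\sin A\cos B}\Delta .$$
At $A=z=B=0$ the polyhedron is a union of two octants of a regular ideal octahedron. By Schläfli's formula and (2), its volume at $z=0$ is $V(0)/4$.

Gluing the $4p$ polyhedra gives hyperbolic structures on $S^3\setminus L(p,k)$ near the complete one. The meridian of $K_j$ has complex length $2iA_j$. The curve $\lambda$ passes through four quadrants, and $m$ runs along the $p$ edges at infinity while turning through $2k$ quadrants. Their complex lengths are therefore
$$H(\lambda)=4iz,\qquad H(m)=\sum_j\ell_j(z)-2ikz=\Phi(z).\tag{17}$$
The sign convention for $k$ is immaterial here, since $v$ is even in $k$.

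By (G1) and the identity theorem, (17) holds for all small complex $z$. So the cone structure with small belt angle $\beta$ is given by $\Phi(z)=i\beta$, and its belt has length $4\operatorname{Im}z$. Thus
$$\partial_\beta\operatorname{Vol}=-2\operatorname{Im}z=\partial_\beta v.$$
At $\beta=0$ both functions equal $\sum V_j(0)$, so they agree at all small angles.

**Step 2: $\operatorname{Vol}=v$ for standard structures.** Along a path from the complete structure, consider the times at which $\operatorname{Vol}=v$ for all nearby structures with angles in $\Pi$. This set is open, and it contains the initial time.

At a limit time, continuity gives $v=\operatorname{Vol}>0$. By Lemma 3 and (G2), both functions are then real analytic on the interior of a small box in $\Pi$ about that point. They agree on an open subset, hence on the whole box. So the set is also closed.

**Step 3: large belt angles.** Let $\theta_1=\dots=\theta_p=0$. For $|x|<\pi/2$ put $\xi=ie^{iz}$, so that $\operatorname{Im}\xi>0$. The ideal octahedron with poles $0,\infty$ and equator $1,\xi,-1,-\xi$ consists of four positively oriented tetrahedra, with shapes $\xi,-1/\xi,\xi,-1/\xi$.

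Glue the face $(\infty,-\xi,-1)$ to $(\infty,1,\xi)$ by $w\mapsto w+1+\xi$. Glue $(0,\xi,-1)$ to $(0,1,-\xi)$ by $1/w\mapsto1/w+1-1/\xi$. This is Thurston's model of the clasp (see [Wo, §§2.4, 3.3]). Gluing $p$ copies along their boundary thrice-punctured spheres gives $S^3\setminus L(p,k)$.

Each class of equatorial edges has shapes $\xi,\xi,-1/\xi,-1/\xi$, so its gluing equation holds. Each chain cusp is made of two flat cylinders with geodesic boundary, so it is a Euclidean torus. Hence the remaining gluing equations hold and these cusps are complete.

The curve $\lambda$ is the commutator of the two gluing maps. Its trace is $\xi^2+\xi^{-2}=-2\cos2z$. So, up to a common sign, (17) holds near $0$, and by analyticity on the whole strip.

By Lemma 3, the equation $\Phi(z)=i\beta$ has a continuous family of solutions in $\Omega$ for $0<\beta<\pi(p/2+|k|)$, starting from $0$. The completions are cone structures with belt angle $\beta$ [Th, Ch. 4]. Together with Step 2 and Theorem B, this proves Theorem A(3).

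If $C(p,k)$ is hyperbolic, then $\beta=2\pi$ occurs in this family and gives its complete structure. By Step 2, its small cone deformations have volume $v(2\pi,\theta_1,\dots,\theta_p)$. The argument of Step 2, applied to $C(p,k)$ itself, extends this to all its cone structures that are joined to the complete one through angles in $[0,\pi)$.

**Step 4: Theorem A(1).** Take a cone structure with chain angles less than $\pi$ and, if there is a belt, belt angle at most $\pi$. Perturb any zero angles by (G2) and apply (G3). This joins the structure to the complete one within the permitted angles. So $\operatorname{Vol}=v>0$, and Theorem B gives (1).

It remains to show that, for the links in the second sentence of A(1), no structure with angles at most $\pi$ has a chain angle equal to $\pi$. Suppose one does. By (G2) we may assume that all its angles are positive, and approximate it by structures with chain angles less than $\pi$.

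- If $p\le2$, then $\operatorname{Vol}=v\le\sum V_j(0)\to0$ by Lemma 1(c), a contradiction.
- If $L=L(p,k)$ with $p\ge3$, then Schläfli's formula shows that $4y$ is the length of the belt, so $y$ has a positive finite limit. Two of the $\operatorname{Im}\ell_j$ tend to $\pi/2$, and the others stay bounded away from $0$. Then (4) gives $\beta>\pi$, a contradiction.

**Step 5: Theorem A(2).** By Theorem B, it suffices to construct a cone structure when $v>0$. Increase the cone angles linearly from $0$ to $\theta$, keeping $\beta=2\pi$ fixed in the case of a chain link. By monotonicity, $v$ is bounded below by a positive constant along this ray. For a chain link, Lemma 3 and Step 3 then show that the complete structure exists.

The structures along the ray have volume $v$, so they cannot shrink. No sphere in $S^3$ meets a link transversely in three points. Hence (G2) and (G4) continue the structures all the way to $\theta$. ∎

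## 8. Proof of Theorem C

By [DKY], the Turaev–Viro invariant equals
$$2^{p-1}\,\frac{4\sin^2(2\pi/r)}{r}\sum_{1\le M_j\le N}|J_M(C)|^2 .$$
Let $\mathcal V=\operatorname{Vol}(S^3\setminus C)=v(2\pi,0,\dots,0)$. Theorem A with all $M_j=N$ gives the lower bound. It remains to prove $h\log|J_M(C)|\le\mathcal V+o(1)$ uniformly in all colors, including small ones.

Take $M_0=1$. Estimating (12) term by term, with Lemma 8 and (11), gives
$$h\log|J_M|\le\nu_+v_8+o(1).$$
Next apply (15) to the optimal path for the angles $(2\pi,0,\dots,0)$. By Lemma 1(d) and (13),
$$h\log|J_M|\le\max(\mathcal V,\nu_-v_8)+o(1).$$

If all colors are large, or all are small, then $\min(\nu_+,\nu_-)=0$ and we are done. Otherwise $\nu_++\nu_-\le p-2$. So it suffices to show that $\mathcal V\ge(\lfloor p/2\rfloor-1)v_8$.

- For $p\le3$ this is trivial.
- For $p=4$, Adams [Ad] proved that an $n$-cusped hyperbolic manifold has volume at least $nv_3$, where $v_3=1.0149\ldots$. We have $4v_3>v_8$.
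- For $p\ge5$, every path meets the imaginary axis. There, for $A=B=0$, we have $0\le\operatorname{Im}\ell\le\pi/2$, so $V(iy)\ge\max(v_8,\pi y)$. Hence $\operatorname{Re}F(iy)=pV(iy)-4\pi y\ge(p-4)v_8$. Thus $\mathcal V\ge(p-4)v_8\ge(\lfloor p/2\rfloor-1)v_8$. ∎

## References

[Ad] C. Adams, *Volumes of N-cusped hyperbolic 3-manifolds*, J. London Math. Soc. 38 (1988).

[BP] M. Boileau, J. Porti, *Geometrization of 3-orbifolds of cyclic type*, Astérisque 272 (2001); arXiv:math/9805073.

[CZ1] Q. Chen, S. Zhu, *On the asymptotic expansions of various quantum invariants I*, arXiv:2307.12963.

[CZ2] Q. Chen, S. Zhu, *On the asymptotic expansion of quantum invariants related to surgeries of Whitehead link I*, arXiv:2412.10868.

[DKY] R. Detcherry, E. Kalfagianni, T. Yang, *Turaev–Viro invariants, colored Jones polynomials and volume*, Quantum Topol. 9 (2018).

[HK] C. Hodgson, S. Kerckhoff, *Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery*, J. Differential Geom. 48 (1998).

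[Ka] S. Kakuta, *On the volume conjecture of the colored Jones invariants with arbitrary colors*, arXiv:2604.10472.

[Ko] S. Kojima, *Deformations of hyperbolic 3-cone-manifolds*, J. Differential Geom. 49 (1998); arXiv:math/9809034.

[MWYY] Y. Meng, B. Wu, T. Yang, Y. Yang, *On the Volume Conjectures for Dehn-filled 3-manifolds along fundamental shadow link complements with big volume*, arXiv:2611.08517.

[NR] W. Neumann, A. Reid, *Arithmetic of hyperbolic manifolds*, in Topology '90, de Gruyter (1992).

[Ru] S. Ruijsenaars, *First order analytic difference equations and integrable quantum systems*, J. Math. Phys. 38 (1997).

[Sh] C. Shen, *The Chen–Yang volume conjecture for long integral fillings of fundamental shadow links*, arXiv:2609.11839.

[Th] W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes (1979).

[vdV] R. van der Veen, *Proof of the volume conjecture for Whitehead chains*, arXiv:math/0611181.

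[Wo] K. H. Wong, *Asymptotics of some quantum invariants of the Whitehead chains*, arXiv:1912.10638.

[WY] K. H. Wong, T. Yang, *Relative Reshetikhin–Turaev invariants, hyperbolic cone metrics and discrete Fourier transforms I*, Comm. Math. Phys. 400 (2023).

[Zh] H. Zheng, *Proof of the volume conjecture for Whitehead doubles of a family of torus knots*, arXiv:math/0508138.
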